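\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\GR}{\mathrm{Gr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\oU}{\overline{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\shc}{\mathcal{C}}
\newcommand{\shp}{\mathcal{P}}
\newcommand{\shv}{\mathcal{V}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\bq}[1]{\textstyle\bigvee^{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

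\title{Bouquet decompositions and weight filtrations
of Milnor fibers of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a bouquet theorem for the Milnor fiber of a meromorphic
function $P/Q$ at an isolated singular point, with no condition on $Q$.
The homotopy type $S^1\vee S^{n-1}\vee\cdots\vee S^{n-1}$ proposed by
Takeuchi is correct for polynomial-like functions but not in general,
and we determine when it occurs. We also find the exact obstruction
for the weight filtration to be the monodromy filtration.
\end{abstract}

\section{Introduction}\label{sec:1}

In \cite{N-T} Nguyen and Takeuchi applied perverse sheaves to the Milnor
fibers which Gusein-Zade, Luengo and Melle-Hern\'andez \cite{G-L-M} had
attached to meromorphic functions. Under a transversality assumption they
showed that the monodromy eigenvalues $\lambda\neq1$ appear only in the
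middle degree, and they asked for a geometric reason comparable to the
bouquet theorem of Milnor \cite{Milnor}. The closest earlier results are
those of Siersma and Tib\u ar \cite{S-T}, \cite{Tibar-2}. They describe the
closure of the Milnor fiber, and a surrounding tube relative to the fiber.
As this tube is not simply connected, let alone contractible, they leave
open the homotopy type of the fiber itself. Recently Takeuchi \cite{Tak}
computed the cohomology of the generic fibers of some tame rational
functions on $\CC^n$. This led him to ask whether the Milnor fiber in
\cite[Theorem 1.2]{N-T} is homotopy equivalent to
$S^1\vee S^{n-1}\vee\cdots\vee S^{n-1}$.

In this paper we answer these two questions. We also replace the
sufficient condition in the theorem of \cite{N-T} on weight filtrations by
a necessary and sufficient one. Let us fix the notation. Let
$X\subset\CC^n$ ($n\geq2$) be a small open ball centered at the origin, and
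let $P,Q\not\equiv0$ be holomorphic functions on $X$ with $P(0)=Q(0)=0$.
As in \cite{G-L-M}, the symbol $f=P/Q$ stands for the pair $(P,Q)$, and
$I(f)=P^{-1}(0)\cap Q^{-1}(0)$. For the closed ball $B$ of radius $\e$, the
Milnor fiber of $f$ is
\begin{equation}
F_0=\{x\in B\setminus Q^{-1}(0)\mid f(x)=t\}\qquad(0<|t|\ll\e\ll1).
\end{equation}
We write $\Phi_{j}$ for the monodromy on its $j$-th cohomology, and a
subscript $\lambda$ for a generalized eigenspace. The sign $\sim$ denotes
homotopy equivalence and $\bq{k}S^{m}$ a bouquet of $k$ spheres. The term
``isolated critical point'' includes the case of a regular point. Set
$\nu(f)=(-1)^{n-1}\chi(F_0)$. If $P$ has an isolated critical point, this
number is given in terms of Milnor numbers by
\begin{equation}\label{eq:nu}
\nu(f)=\mu(P)-\sum_{x\in S_t}\mu(P-tQ,x),
\end{equation}
where $S_t$ is the set of singular points of $\{P=tQ\}$ in $B$
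(see \cite{G-L-M-2}, \cite{S-T} and \cite[Section 3]{Tibar-2}).
The hypothesis of \cite{N-T} is the following one.
\begin{enumerate}
\item[(T)] $P$ and $Q$ have isolated critical points at the origin, and
$dP\wedge dQ$ does not vanish on $I(f)\setminus\{0\}$.
\end{enumerate}
Such an $f$ is called polynomial-like if $P^{-1}(0)\cup Q^{-1}(0)$ has an
embedded resolution $\pi$, isomorphic over $X\setminus\{0\}$, such that
$P\circ\pi$ vanishes to a higher order than $Q\circ\pi$ along each
component of the divisor $\pi^{-1}(0)$.

\begin{theorem}\label{th:NT}
{\rm (Nguyen and Takeuchi \cite[Theorems 1.2 and 1.4]{N-T})}
Assume {\rm (T)} and let $\lambda\neq1$. Then $H^j(F_0;\CC)_\lambda=0$ for
$j\neq n-1$. If $f$ is also rational and polynomial-like, the weight
filtration of $H^{n-1}(F_0;\CC)_\lambda$ is the monodromy filtration
centered at $n-1$.
\end{theorem}

Our bouquet theorem needs much less than (T).

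\begin{definition}\label{def:iso}
We say that $f$ has an isolated singular point at the origin if for each
$x\in P^{-1}(0)\setminus\{0\}$ near the origin there is $C>0$ such that
\begin{equation}\label{eq:iso}
|Q|\leq C\,\|dP-t\,dQ\|
\end{equation}
on a neighborhood of $(x,0)$ in $X\times\CC_t$.
\end{definition}

This clearly holds if $P$ has an isolated critical point, whatever $Q$ is.

\begin{theorem}\label{th:A}
Assume that $f$ has an isolated singular point at the origin.
\begin{enumerate}
\item[\rm(i)] Let $L$ be the Milnor fiber of $f+\ell=(P+\ell Q)/Q$ for a
generic linear form $\ell$. Then $\nu(f)\geq\nu(f+\ell)$ and
\begin{equation}
F_0\sim L\vee\bq{\nu(f)-\nu(f+\ell)}S^{n-1}.
\end{equation}
The homotopy type of $L$ is independent of $\ell$, and it is unchanged if a
holomorphic function vanishing at the origin is added to $f$.
\item[\rm(ii)] There are $\nu(f)$ maps $S^{n-1}\to F_0$ such that the
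monodromy acts trivially on $H_*(F_0;\ZZ)$ modulo their classes. Moreover
$\Phi_j$ is the identity of $H^j(F_0;\ZZ)$ for all $j\neq n-1$.
\end{enumerate}
\end{theorem}

If $L$ is disconnected, the spheres in (i) are distributed among its
components. For a holomorphic function $L$ would be a ball, and (i) would
be Milnor's theorem. Part (i) is modelled on the bouquet theorems of
Siersma \cite{Siersma} and Tib\u ar \cite{Tibar-1} for singular spaces.
These do not allow a hypersurface to be removed, but we follow Siersma's
idea of perturbing the function, now with coefficients in a group ring.
Part (ii), which contains the first half of Theorem \ref{th:NT}, is
essentially implicit in \cite{S-T} and \cite{Tibar-2}.

We now turn to Takeuchi's question. The answer is positive in the
following case.

\begin{theorem}\label{th:B}
Assume that $f$ has an isolated singular point at the origin and that
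$\mu(Q+aP)$ is finite and independent of $a\in\CC$. Then
\begin{equation}\label{eq:Tak}
F_0\sim S^1\vee\bq{\nu(f)}S^{n-1}.
\end{equation}
In particular this holds if $f$ satisfies {\rm (T)} and is polynomial-like,
and then $\nu(f)=\mu(P)-\mu(Q)$.
\end{theorem}

Under (T) alone, however, \eqref{eq:Tak} can fail in every dimension
$n\geq2$ (Example \ref{ex:1}). To state the correct result, set
\begin{equation}\label{eq:M}
M=\{x\in B\mid Q(x)=\eta,\ |f(x)|\leq\delta\}
\qquad(0<\eta\ll\delta\ll\e)
\end{equation}
and $A=H_{n-2}(M;\ZZ)$. The monodromy $u$ obtained by rotating $\eta$ makes
$A$ a module over $R=\ZZ[u,u^{-1}]$. Under (T) and for $n\geq3$, we shall
see that $A$ is the quotient of the Milnor lattice of the complete
intersection $I(f)$ by certain vanishing cycles. They are the ones coming
from the branches of the curve $\{dP\wedge dQ=0\}$ on which $f$ tends to $0$.

\begin{theorem}\label{th:C}
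Assume {\rm (T)} and $n\geq3$.
\begin{enumerate}
\item[\rm(i)] The equivalence \eqref{eq:Tak} holds if and only if $M$ is
$(n-2)$-connected. For $n\geq4$ this means that $A=0$.
\item[\rm(ii)] Let $n\geq4$, and let $d$ be the minimal number of generators
of the $R$-module $\Ext^1_\ZZ(A,\ZZ)$. Then $d\leq\nu(f)$ and
\begin{equation}
F_0\sim Y\vee\bq{\nu(f)-d}S^{n-1}
\end{equation}
for a finite complex $Y$. No decomposition of this form has more spheres.
If $A$ is torsion free, then $d=0$ and $Y$ is the mapping torus of the
self-map of $\bq{{\rm rk}\,A}S^{n-2}$ which induces $u$ in homology.
\end{enumerate}
\end{theorem}

Torsion in $A$ does occur. For $n=3$ there is no such normal form, since
the fundamental group of the complement of the cone over any plane curve
occurs as $\pi_1(F_0)$. Both facts are shown in Example \ref{ex:2}.

Finally we consider weights. Assume that $P$ has an isolated critical
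point. For $x\in S_t$ let $F_{t,x}$ be the usual Milnor fiber of $P-tQ$ at
$x$, and set
\begin{equation}\label{eq:V}
V_t=\bigoplus_{x\in S_t}H^{n-1}(F_{t,x};\CC)_1 .
\end{equation}
These spaces form a local system on a small punctured disk in $\CC_t$. Let
$e_\lambda$ be the multiplicity of the eigenvalue $\lambda$ in its monodromy.

\begin{theorem}\label{th:D}
Assume that $P$ has an isolated critical point, and let $Q$ be arbitrary.
Then for any $\lambda\neq1$ we have
\begin{equation}\label{eq:defect}
\sum_k(k-n+1)\dim\GR^W_kH^{n-1}(F_0;\CC)_\lambda=e_\lambda .
\end{equation}
The weight filtration of $H^{n-1}(F_0;\CC)_\lambda$ is the monodromy
filtration centered at $n-1$ if and only if $e_\lambda=0$.
\end{theorem}

For polynomial-like $f$ all these $e_\lambda$ vanish, which gives the
second half of Theorem \ref{th:NT}. Under (T) alone, $e_\lambda$ can be
positive for any given root of unity $\lambda\neq1$ and any $n\geq2$.
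Section \ref{sec:5} contains these facts and a criterion for the symmetry
of the reduced Hodge spectrum. Related criteria for one-parameter
smoothings are due to Dimca and Saito \cite{D-S}.

\section{Milnor tubes of meromorphic functions}\label{sec:2}

In this section, we compare the Milnor fiber with a tube around it. Since
the tube is not compact, we use only vector fields which preserve $Q$ near
the poles. This device comes from \cite{Paru}, \cite{S-T} and \cite{Tibar-2}.

Let $U\subset X\times\CC_t$ be the graph of $f$, identified with
$X\setminus Q^{-1}(0)$. Let $\oU$ be its closure and set
$D=\oU\setminus U=\oU\cap Q^{-1}(0)$. We may assume that $dQ\neq0$ on $U$,
and we denote its kernel by $H_z\subset T_zU$. For $z\in\oU$ define
$\Lambda_z\subset T^*_z(X\times\CC)$ as follows. If $z\in U$, it is the
annihilator of $T_zU$. If $z\in D$, it consists of the limits of covectors
annihilating $H_w$ as $w\in U$ tends to $z$. Then
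$\Lambda=\bigcup_z\Lambda_z$ is the union of the conormal space of $\oU$ and
the part over $D$ of the relative conormal space of $Q$. So it is a closed
conic analytic set. By Hironaka \cite{Hironaka}, $D$ has a stratification
satisfying Thom's condition $a_Q$. This means that $\Lambda$ lies in the
union of the conormal bundles of $U$ and of the strata. Hence
$\dim\Lambda\leq n+1$, and
\begin{equation}\label{eq:isot}
\langle\xi(\tau),z'(\tau)\rangle=0
\end{equation}
along every real analytic arc $(z(\tau),\xi(\tau))$ in $\Lambda$.

We call a system of smooth real functions $\rho_i$ on $X\times\CC$
\emph{regular} at $z\in\oU$ if no non-trivial real linear combination of
the covectors $\partial\rho_i(z)$ lies in $\Lambda_z$. A complex function
counts as two real ones. Regularity is an open condition on $z$ and on the
$\rho_i$ in the $C^1$-topology. We call a vector field $v$ on $U$
\emph{tame} if $vQ=0$ outside a compact subset of $U$.

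\begin{lemma}\label{lem:tame}
Let $K_1,\dots,K_k\subset\oU$ be compact, and assume that the system
$\{\rho_i\mid z\in K_i\}$ is regular at every $z\in\bigcup_iK_i$. Then for
any smooth real functions $b_i$ there is a tame vector field $v$ such that
$v\rho_i=b_i$ near $K_i$ for all $i$.
\end{lemma}

\begin{proof}
For $z\in\bigcup_iK_i$ take a small neighborhood whose closure meets only
the $K_i$ containing $z$, and misses $D$ if $z\in U$. At its points
$w\in U$ the corresponding $d\rho_i$ are independent on $T_wU$, and even on
$H_w$ if $z\in D$. Take there the shortest solution in $T_wU$, respectively
in $H_w$, and glue by a finite partition of unity.
\end{proof}

A trajectory of a tame field which stays in a compact subset of $\oU$
cannot approach $D$. So these fields can be used in Ehresmann's argument
just as on a compact manifold with corners.

From now on $g$ denotes a function $t+h(x)$ with $h$ holomorphic. Its
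restriction to $U$ is $f+h$. It is regular outside the analytic set
\begin{equation}
\Sigma(g)=\{z\in\oU\mid dg(z)\in\Lambda_z\},
\end{equation}
on which it is locally constant by \eqref{eq:isot}.

\begin{lemma}\label{lem:iso}
If $f$ has an isolated singular point at the origin, then
$\Sigma(t)\subset\{(0,0)\}$ near $(0,0)$.
\end{lemma}

\begin{proof}
It is enough to show that \eqref{eq:iso} implies $(x,0)\notin\Sigma(t)$.
This is clear if $Q(x)\neq0$. Suppose that $Q(x)=0$ and
$dt\in\Lambda_{(x,0)}$. On $\ker dQ$ we have $df=dP/Q$, and
\begin{equation}\label{eq:min}
\|dP|_{\ker dQ}\|=\min_{c\in\CC}\|dP-c\,dQ\|.
\end{equation}
So the curve selection lemma gives an arc ending at $x$ along which
$Q\neq0$, $P/Q\to0$ and $dP-c(\tau)dQ=o(|Q|)$. Evaluating on the tangent
vector, we get $P'-cQ'=o(|Q|)$. Since $P'/Q'\to0$ and $Q/Q'\to0$, we find
$c\to0$. This contradicts \eqref{eq:iso}.
\end{proof}

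Let $p=(x_p,t_p)$ be a point near which $\Sigma(g)\subset\{p\}$, and set
$r=\|x-x_p\|^2$. To simplify the notation assume that $g(p)=0$. Then $(g,r)$
is regular at all points $z\neq p$ of $\oU\cap g^{-1}(0)$ near $p$. Indeed,
otherwise there is an arc of such points ending at $p$ along which
$a\,dg+b\,\partial r\in\Lambda$, with $(a,b)\in(\CC\times\RR)\setminus\{0\}$.
By \eqref{eq:isot} we get $br'=0$. Hence $b=0$ and the arc lies in
$\Sigma(g)$, which is absurd. For $0<\delta\ll\e\ll1$ set
\begin{equation}
K=\{z\in\oU\mid r\leq\e^2,\ |g|\leq\delta\},\qquad T=K\cap U.
\end{equation}
Then $g$ is regular on $K\setminus\{p\}$ and $(g,r)$ is regular on
$K\cap\{r=\e^2\}$. We call $T$ a \emph{Milnor tube} of $g$ at $p$. It is
empty if $p\notin\oU$.

By Lemma \ref{lem:tame}, $g|_T$ is a locally trivial fibration over the
punctured disk. Let $F$ be a fiber. For $p=(0,0)$ this is the Milnor fiber
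of $f+h$. As a difference of two compact semianalytic sets, $F$ has the
homotopy type of a finite complex. As its interior is a Stein manifold, it
also has the homotopy type of a complex of dimension $\leq n-1$.

We shall often use the following principle: if in a chain of three maps
both composites of two consecutive maps are homotopy equivalences, then so
are all three maps.

\begin{lemma}\label{lem:tube}
\begin{enumerate}
\item[\rm(i)] Every inclusion between Milnor tubes at $p$, possibly of
different functions, is a homotopy equivalence.
\item[\rm(ii)] If $Q(x_p)=0$, then $T$ is homotopy equivalent to a bundle
over $S^1$ with the compact fiber $T\cap\{Q=\eta\}$, where $0<\eta\ll\delta$.
In particular $\chi(T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0<\delta'\ll\e'<\e$. A tame lift of the radial field retracts $T$
onto its part $|g|\leq\delta'$. Then a tame field with $vg=0$ and $vr=-1$
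retracts this onto its part $r\leq\e'^2$. Thus each Milnor tube has
arbitrarily small Milnor tubes as deformation retracts. Given
$T_1\subset T_2$, choose such retracts $T_i'$ of $T_i$ with
$T_1'\subset T_2'\subset T_1\subset T_2$ and apply the principle.

(ii) Set $T^\eta=T\cap\{|Q|\leq\eta\}$. By the regularity of the boundary
equations at the points of $K\cap D$, for small $\eta$ the map
$Q\colon T^\eta\to\{0<|w|\leq\eta\}$ is proper and submersive, also on the
faces and the corner of $T$. So it is a fibration. Take a retract
$T'\subset T^\eta$ as in (i). The deformation preserves $Q$ on
$\{|Q|\leq\eta'\}$ for small $\eta'$. Hence $T'^{\eta'}\subset T^{\eta'}$ is
a homotopy equivalence, and so is $T^{\eta'}\subset T^\eta$. Now apply the
principle to $T'^{\eta'}\subset T'\subset T^\eta\subset T$.
\end{proof}

The connectivity and the homology of the pair $(T,F)$ were determined in
\cite{S-T} and \cite[Sections 3 and 4]{Tibar-2}. We need actual cells, so we
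give a direct proof.

\begin{proposition}\label{pro:cell}
Up to homotopy, $T$ is obtained from $F$ by attaching finitely many
$n$-cells.
\end{proposition}

\begin{proof}
Let $F=T\cap g^{-1}(c)$ with $0<|c|<\delta$. Take compact neighborhoods
$K''\subset\Int K'$ of $p$ in $\Int K\setminus g^{-1}(c)$. By Lemma
\ref{lem:tame}, on $T\setminus\Int K''$ the two coordinate fields of $\CC$
have tame lifts by $g$ which are tangent to $\{r=\e^2\}$. Let $v$ be their
linear combination with $vg=-(g-c)$. It points inward along $|g|=\delta$,
and $v\log|Q|$ is bounded. For small $s>0$ the function
\begin{equation}
\theta=\log|g-c|-s\log|Q|\colon T\longrightarrow[-\infty,\infty)
\end{equation}
therefore satisfies $v\theta\leq-1/2$ outside $F\cup\Int K''$.

On $K'\cap U$ the function $\theta$ is proper and bounded below. Its
critical points are the zeros of the holomorphic form $Q\,dg-s(g-c)\,dQ$,
and they lie in $\Int K''$. Since $\theta$ is constant on each connected
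component of this analytic set, the components are compact, hence points.
There are finitely many, because the set is semianalytic and relatively
compact in $X\times\CC$. Near each of them add to $\theta$ a small generic
real linear function times a cut-off function. The new critical points are
non-degenerate. They have index $n$, since $\theta$ is still pluriharmonic
near them.

Glue $v$ to $-{\rm grad}\,\theta$ by a cut-off function equal to $1$ on $K''$
and supported in $K'$. On each set $\{\theta\leq b\}$ the resulting field
equals $v$ outside a compact subset of $U$. So its flow exists for all
positive times, and outside that compact set it decreases $\theta$ with
speed at least $1/2$. Morse theory thus applies, and $T$ is obtained from
$\{\theta\leq a\}$, $a\ll0$, by attaching $n$-cells. Finally
$\{\theta\leq a\}$ misses $K'$. On it the flow of $v$ is the parallel
transport, by our two tame lifts, along the segments ending at $c$. This is
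a deformation retraction onto $F$.
\end{proof}

We denote the number of these cells by $\nu(g,p)$. For $p=(0,0)$ and
$h(0)=0$, Lemma \ref{lem:tube} (ii) gives $\nu(t+h,p)=\nu(f+h)$.

\section{Bouquet decompositions of Milnor fibers}\label{sec:3}

In this section, we prove Theorem \ref{th:A}. Set $p=(0,0)$. For a function
$g$ as above with $g(p)=0$ and $\Sigma(g)\subset\{p\}$ near $p$, we write
$F(g)$ for its Milnor fiber at $p$.

\begin{proposition}\label{pro:def}
Let $T=K\cap U$ be a Milnor tube of $g$ at $p$. Let $g'=g+h$, where $h(x)$
is holomorphic, sufficiently $C^1$-small on $B$, and $h(0)=0$. Then
$(\Sigma(g')\cap K)\setminus\{p\}$ is a finite set $\{p_1,\dots,p_m\}$, and
\begin{equation}
F(g)\sim F(g')\vee\bq{k}S^{n-1},\qquad
k=\sum_{i=1}^m\nu(g',p_i)=\nu(g,p)-\nu(g',p).
\end{equation}
\end{proposition}

\begin{proof}
Set $g_\tau=g+\tau h$ for $0\leq\tau\leq1$. We may assume that
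$|h|<\delta/8$, that $(g_\tau,r)$ is regular on $K\cap\{r=\e^2\}$, and that
$g_\tau$ is regular on $K\cap\{|g|\geq\delta/8\}$. Then $\Sigma(g')\cap K$
is a compact analytic set, hence finite.

Lemma \ref{lem:tame} holds with a parameter, by the same proof. It gives
tame fields $v_\tau$, tangent to $\{r=\e^2\}$ and zero near $|g|=\delta$,
such that $v_\tau g_\tau=-h$ where $\delta/4\leq|g|\leq3\delta/4$. Their flow
is an isotopy of $T$. The value of $g_\tau$ is constant on each trajectory
which meets $\{|g_\tau|=\delta/2\}$. So the isotopy carries
$\{|g|\leq\delta/2\}$ onto
\begin{equation}
T'=T\cap\{|g'|\leq\delta/2\},
\end{equation}
and the fiber of $g$ over $\delta/2$ onto that of $g'$. In particular
$T'\subset T$ is a homotopy equivalence.

Set $p_0=p$. Choose disjoint Milnor tubes $T_i\subset T'$ of $g'$ at $p_i$
($0\leq i\leq m$) over disks of one small radius $\delta'$, with fibers
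$F_i'$. Set $E=T'\cap g'^{-1}(\delta')$ and $L=E\cap T_0=F(g')$. The map
$g'|_{T'}$ is a fibration outside the values $g'(p_i)$. Hence
$E\simeq F(g)$. By Lemma \ref{lem:tube} (i), $T_0\subset T'$ is a homotopy
equivalence. So Proposition \ref{pro:cell} shows that both $L\to T'$ and
$E\to T'$ are bijective on $\pi_j$ for $j\leq n-2$. Therefore
\begin{equation}\label{eq:pi}
\pi_j(L)\simeq\pi_j(E)\qquad(j\leq n-2).
\end{equation}

Join the point $\delta'$ by disjoint paths to the other disks. Then $T'$
retracts by deformation onto the preimage of the disks and the paths. Over
each disk, $g'$ is a trivial fibration outside the tubes $T_i$, by Lemma
\ref{lem:tame}. For any local system on $T'$, excision now gives
$H_*(T',E\cup T_0)\simeq\bigoplus_{i\geq1}H_*(T_i,F_i')$. Since
$H_*(T',T_0)=0$, we obtain
\begin{equation}\label{eq:rel}
H_j(E,L)\simeq H_j(E\cup T_0,T_0)\simeq
\bigoplus_{i=1}^mH_{j+1}(T_i,F_i').
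\end{equation}
Euler characteristics show that the two expressions for $k$ agree.

Treating the components of $T'$ one at a time, we may assume that $T'$, $E$
and $L$ are connected. If $n=2$, then $E$ and $L$ are homotopy equivalent to
bouquets of circles, and \eqref{eq:rel} gives $b_1(E)=b_1(L)+k$. Let $n\geq3$,
and let $\Gamma$ be the common fundamental group. Apply \eqref{eq:rel} with
coefficients in $\ZZ[\Gamma]$. By Proposition \ref{pro:cell}, the homology
$H_j(\tl E,\tl L)$ of the universal covers is zero for $j\neq n-1$, and it
is a free $\ZZ[\Gamma]$-module of rank $k$ for $j=n-1$. By \eqref{eq:pi} and
the Hurewicz theorem this module is $\pi_{n-1}(E,L)$. Again by \eqref{eq:pi},
the map $\pi_{n-1}(E)\to\pi_{n-1}(E,L)$ is onto. Lifting a basis, we get a
map $L\vee\bq{k}S^{n-1}\to E$. It is bijective on $\pi_1$ and on the homology
of the universal covers, so it is a homotopy equivalence.
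\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
(i) Let $\Lambda'$ be the closure of $\Lambda\setminus\Lambda_p$. Since
$\dim\Lambda\leq n+1$, its fiber $\Lambda'_p$ is a proper algebraic cone in
$\CC^{n+1}$. So the linear forms $\ell(x)$ with $dt+\ell\notin\Lambda'_p$
form a non-empty Zariski open set $\Omega$. Let $h(0)=0$ and $dh(0)\in\Omega$.
Then the differential of $t+h$ avoids $\Lambda'$ on a small $K$, and so does
that of any small perturbation. Hence Proposition \ref{pro:def} applies to
$t+h$ with $m=0$. We can move $h$ linearly to its linear part, and $\Omega$
is connected. So the homotopy type of $F(t+h)$ is the same for all such $h$.
This proves the assertions on $L$. By Lemma \ref{lem:iso} we can also apply
Proposition \ref{pro:def} to $g=t$ and a small $\ell\in\Omega$. This gives
the decomposition.

(ii) Let $T$ be a Milnor tube of $t$. The inclusion $F_0\to T$ is homotopic
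to its composite with the geometric monodromy. By Proposition
\ref{pro:cell}, the kernel of $H_*(F_0;\ZZ)\to H_*(T;\ZZ)$ is spanned by the
$\nu(f)$ attaching spheres, and $H^j(T;\ZZ)\to H^j(F_0;\ZZ)$ is onto for
$j\neq n-1$. The assertions follow.
\end{proof}

\section{Homotopy types of Milnor fibers}\label{sec:4}

In this section, we prove Theorems \ref{th:B} and \ref{th:C} and give
examples. Here $T$ denotes a Milnor tube of $t$ at $(0,0)$, that is,
$T=\{x\in B\setminus Q^{-1}(0)\mid|f(x)|\leq\delta\}$. The ring
$R=\ZZ[u,u^{-1}]$ is Noetherian of global dimension $2$, and finitely
generated projective $R$-modules are free \cite{Bass}. The next lemma uses
the method of Wall \cite{Wall}.

\begin{lemma}\label{lem:alg}
Let $n\geq3$. Let $F$ be a connected complex of dimension $\leq n-1$ which
is homotopy equivalent to a finite one. Assume that $\pi_1(F)=\ZZ$, and set
$\nu=(-1)^{n-1}\chi(F)$.
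\begin{enumerate}
\item[\rm(i)] If $\tl F$ is $(n-2)$-connected, then
$F\sim S^1\vee\bq{\nu}S^{n-1}$.
\item[\rm(ii)] Assume that $n\geq4$, that $\tl F$ is $(n-3)$-connected, and
that $A=\pi_{n-2}(F)$ is finitely generated over $\ZZ$. Then the conclusions
of Theorem \ref{th:C} {\rm (ii)} hold for $F$, $A$ and $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an $(n-2)$-connected map $J=S^1\vee\bq{a}S^{n-2}\to F$ which is
bijective on $\pi_1$, with $a=0$ in case (i). The chain complex of
$(\tl F,\tl J)$ consists of free $R$-modules in degrees $\leq n-1$, and it is
exact in degrees $<n-1$. So $\pi_{n-1}(F,J)=H_{n-1}(\tl F,\tl J)$ is
projective. It is finitely generated, hence free, and its rank is $a+\nu$.
Attaching $(n-1)$-cells to $J$ along any basis of it, we get a complex
homotopy equivalent to $F$. In case (i) the attaching maps are
null-homotopic, which proves the assertion.

In case (ii) the attaching maps give an exact sequence
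\begin{equation}
0\longrightarrow H\longrightarrow R^{a+\nu}\longrightarrow
\pi_{n-2}(J)=R^a\longrightarrow A\longrightarrow0
\end{equation}
with $H=H_{n-1}(\tl F)$. Here $H$ is projective, hence free, and its rank
is $\nu$ because $A$ is a torsion $R$-module. Thus
\begin{equation}
A'=\Ext^2_R(A,R)={\rm Coker}\bigl[(R^{a+\nu})^*\to H^*\bigr].
\end{equation}
The resolution $0\to R\otimes_\ZZ A\to R\otimes_\ZZ A\to A\to0$ shows that
$A'\simeq\Ext^1_\ZZ(A,\ZZ)$. In particular $A'$ is finite and $d\leq\nu$.

We claim that $H^*$ has a basis $\alpha_1,\dots,\alpha_\nu$ such that
$\alpha_i$ maps to $0$ in $A'$ for $i>d$. Indeed, the finite ring
$\overline R=R/{\rm Ann}(A')$ is a product of local rings. Over each factor,
some $d$ of the given basis vectors generate $A'$, by Nakayama's lemma. So a
matrix in ${\rm SL}_\nu(\overline R)$ makes the required change of basis. It
is a product of elementary matrices and therefore lifts to
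${\rm SL}_\nu(R)$.

Let $\beta_1,\dots,\beta_\nu$ be the dual basis of $H$. For $i>d$ the forms
$\alpha_i$ extend to $R^{a+\nu}$. Hence $\beta_{d+1},\dots,\beta_\nu$ span a
direct summand of $R^{a+\nu}$, and so they are part of a basis. The
corresponding cells are attached trivially, which gives
$F\sim Y\vee\bq{\nu-d}S^{n-1}$. Conversely, let $F\sim Y'\vee\bq{k}S^{n-1}$.
Then $H=H_{n-1}(\tl{Y'})\oplus R^k$, and the $k$ projections $H\to R$ are
given by classes in $H^{n-1}(F;R)$. So they vanish in $A'$. Thus $A'$ is a
quotient of the free module $H_{n-1}(\tl{Y'})^*$, and $d\leq\nu-k$.

Finally let $A$ be torsion free. Then $d=0$, and the only non-zero reduced
homology group of $\tl Y$ is $A$, in degree $n-2$. So $\tl Y$ is a bouquet
of spheres up to homotopy, and $Y$ is equivalent to the mapping torus of the
deck transformation.
\end{proof}

\begin{proposition}\label{pro:mu}
If $\mu(Q+aP)$ is finite and independent of $a\in\CC$, and $f$ has an
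isolated singular point, then $T\subset B\setminus Q^{-1}(0)$ is a homotopy
equivalence.
\end{proposition}

\begin{proof}
We use two properties of $\mu$-constant families (see \cite{L-S} and
\cite{Greuel}). First, the critical point does not split. So there is a
closed ball $B_1\subset B$ about the origin such that $dQ+a\,dP\neq0$ on
$B_1\setminus\{0\}$ for $|a|\leq1/\delta$. Second,
\begin{equation}\label{eq:LS}
|P|\,/\,\|dQ+a\,dP\|\longrightarrow0
\end{equation}
as $(x,a)\to(0,a_0)$. By the first property, \eqref{eq:LS} holds as
$(x,a)\to(x_0,a_0)$ for all $x_0\in I(f)\cap B_1$ and $|a_0|\leq1/\delta$.

Set $S=\{x\in B_1\mid Q\neq0,\ |P|\geq\delta|Q|\}$ and
$\sigma=\|dP|_{\ker dQ}\|$. We claim that $\sigma/|P|\to\infty$ as $P\to0$ in
$S$. Otherwise, by \eqref{eq:min}, there is an arc in $S$ ending on $I(f)$
along which $dP-c(\tau)dQ=O(|P|)$. Then $P'-cQ'=o(|P'|)$, so that
$cQ'/P'\to1$. Hence $a=-1/c$ tends to $a_0=-\lim Q/P$, and
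$|a_0|\leq1/\delta$. But $dQ+a\,dP=a(dP-c\,dQ)=O(|P|)$, contrary to
\eqref{eq:LS}. This proves the claim. By the \L ojasiewicz inequality, after
shrinking $B_1$ we have $\sigma\geq|P|^{1-\kappa}$ on $S$ for some $\kappa>0$.

On $S$ let $v$ be the shortest vector with $dQ(v)=0$ and $dP(v)=-P$ (compare
\cite{Paru}). Then $\|v\|\leq|P|^\kappa$. Along the trajectory from $x$, the
function $Q$ is constant and $P=e^{-\tau}P(x)$. So the trajectory has length
at most $|P(x)|^\kappa/\kappa$. For $x$ in a sufficiently small ball $B_2$,
it therefore stays in $B_1$ until $|f|=\delta$. Stopping it there, and fixing
the points with $|f|\leq\delta$, we get the middle map in
\begin{equation}
T_2\hookrightarrow B_2\setminus Q^{-1}(0)\longrightarrow
T\hookrightarrow B\setminus Q^{-1}(0),
\end{equation}
where $T_2$ is a small Milnor tube. Both composites of two consecutive maps
are homotopic to the inclusions. They are homotopy equivalences by Lemma
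\ref{lem:tube} (i) and by the conic structure of $Q^{-1}(0)$. Hence so are
all three maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
By \cite{Milnor}, $B\setminus Q^{-1}(0)$ is homotopy equivalent to a bundle
over $S^1$ with $(n-2)$-connected fiber. By Propositions \ref{pro:cell} and
\ref{pro:mu}, $F_0$ has the same $\pi_j$ for $j\leq n-2$. For $n\geq3$ we
conclude by Lemma \ref{lem:alg} (i). For $n=2$, $F_0$ is equivalent to a
connected graph of Euler characteristic $-\nu(f)$, as required.

Now let $f$ satisfy (T) and be polynomial-like. Near a point of
$\pi^{-1}(0)=\{y_1\cdots y_k=0\}$ we can write $Q\circ\pi=y^b\tl Q$. Here
$y^b$ is a monomial in $y_1,\dots,y_k$, and $\tl Q$ is a unit or a further
coordinate. Then
\begin{equation}
(Q+aP)\circ\pi=y^b\,(\tl Q+a\,y_1\cdots y_k\,\tl P)
\end{equation}
with $\tl P$ holomorphic. So $Q+aP$ has an isolated critical point and is
resolved by $\pi$. The multiplicities, and the trace of the proper transform
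on $\pi^{-1}(0)$, do not depend on $a$. By A'Campo's formula \cite{Acampo},
neither does $\mu(Q+aP)$. Finally $S_t\subset\{0\}$ by (T), so
\eqref{eq:nu} gives $\nu(f)=\mu(P)-\mu(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
The function $f=P/\eta$ maps $M$ properly to the disk of radius $\delta$.
For small $\eta$ it is submersive on $M\cap\partial B$ and over the boundary
circle, by regularity. Its critical points are the finitely many points of
$M$ on the curve $\{dP\wedge dQ=0\}$. Since $\eta\ll\delta\ll1$, they are the
points with $Q=\eta$ on the branches along which $f\to0$. A smooth fiber of
$f|_M$ is a Milnor fiber of the isolated complete intersection singularity
$I(f)$. By Hamm \cite{Hamm} it is a bouquet of $(n-2)$-spheres. Up to
homotopy, $M$ is obtained from it by attaching $(n-1)$-cells along the
vanishing cycles of these critical points. This proves the description of
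$A$ in Section \ref{sec:1}, and it shows that $M$ is $(n-3)$-connected.

By Lemma \ref{lem:tube} (ii) and Proposition \ref{pro:cell} there is an
exact sequence
\begin{equation}
1\longrightarrow\pi_1(M)\longrightarrow\pi_1(F_0)\longrightarrow\ZZ
\longrightarrow1,
\end{equation}
and $\pi_j(F_0)\simeq\pi_j(M)$ for $2\leq j\leq n-2$. So \eqref{eq:Tak}
forces $M$ to be $(n-2)$-connected, and the converse follows from Lemma
\ref{lem:alg} (i). For $n\geq4$ we get $\pi_1(F_0)=\ZZ$ and an isomorphism
$\pi_{n-2}(F_0)\simeq A$ of $R$-modules. Lemma \ref{lem:alg} (ii) now gives
the rest.
\end{proof}

\begin{example}\label{ex:1}
For $n=2$, the function $(x_1^2+x_2^2)/(x_1x_2)$ satisfies (T) and has a
disconnected Milnor fiber. For any $n\geq2$ and $m\geq2$ set
\begin{equation}\label{eq:ex}
P=x_1^{m+1}+x_2^m+\cdots+x_n^m,\qquad Q=x_1^m+2x_2^m+\cdots+nx_n^m .
\end{equation}
Near the origin $\{dP\wedge dQ=0\}$ is the union of the coordinate axes, so
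(T) holds. On each axis, $P|_{Q=\eta}$ has $m$ critical points of Milnor
number $(m-1)^{n-1}$. By the L\^e-Greuel formula,
\begin{equation}
\mu(I(f))=nm(m-1)^{n-1}-(m-1)^n .
\end{equation}
But $f$ tends to $0$ only on the first axis, which supplies
$m(m-1)^{n-1}<\mu(I(f))$ vanishing cycles. So for $n\geq3$ the group $A$ has
positive rank and \eqref{eq:Tak} fails.
\end{example}

\begin{example}\label{ex:2}
Let $n\geq3$, and let $Q_0$ be a homogeneous polynomial whose critical locus
has dimension $\leq1$. Let $P$ be a generic homogeneous polynomial of degree
$\deg Q_0+1$, and set $f_0=P/Q_0$ and $Q=Q_0+P$. Then $f=P/Q$ satisfies (T).
Indeed, Bertini's theorem gives the conditions on $P$ and on $I(f)$. Outside
$I(f)$ the hypersurface $Q^{-1}(0)=f_0^{-1}(-1)$ is smooth by Euler's
relation. Since $f=f_0/(1+f_0)$, the functions $f$ and $f_0$ have the same
Milnor fiber. The Milnor tube of $f_0$ is a deformation retract of
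$\CC^n\setminus Q_0^{-1}(0)$ along the rays. By Proposition \ref{pro:cell},
\begin{equation}
\pi_j(F_0)\simeq\pi_j(\CC^n\setminus Q_0^{-1}(0))\qquad(j\leq n-2).
\end{equation}
For $n=3$ we may take for $Q_0$ the equation of any reduced plane curve.
For instance, $Q_0=x_1x_2x_3$ gives $\pi_1(F_0)=\ZZ^3$. For $n=4$ let $Q_0$
be the determinant on a generic $4$-dimensional space of symmetric
$3\times3$ matrices. The Zariski-Lefschetz theorem \cite{H-L} gives
$A\simeq\pi_2({\rm GL}_3(\CC)/{\rm O}_3(\CC))=\ZZ/2\ZZ$. Hence exactly
$\nu(f)-1$ spheres split off.
\end{example}

\section{Weight filtrations and reduced Hodge spectra}\label{sec:5}

In this section, we prove Theorem \ref{th:D} by means of the mixed Hodge
modules of Saito \cite{Saito-1}, \cite{Saito-2}. The functors $\psi$ and
$\phi$ are shifted so as to preserve perversity, and
$\phi_\lambda=\psi_\lambda$ for $\lambda\neq1$. These functors and $\GR^W$
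are exact. For a pure Hodge module of weight $w$, the weight filtrations of
its $\psi$ and its $\phi_1$ are the monodromy filtrations centered at $w-1$
and at $w$ respectively.

Let $j$ be the inclusion of $\{Q\neq0\}$ in $X\times\CC_t$, and set
$\M=j_*\QQ^H_U[n]$. As in \cite[Section 4]{N-T}, the mixed Hodge structure
on the cohomology of $F_0$ is that of the stalk of $\psi_t\M$ at the origin.
For the function $G=P-tQ$ on $X\times\CC$ set
\begin{equation}
\Psi=\psi_{G,1}\QQ^H_{X\times\CC}[n+1],\qquad
\shv=\phi_{G,1}\QQ^H_{X\times\CC}[n+1].
\end{equation}
The logarithm $N\colon\Psi(1)\to\Psi$ of the monodromy has image $\shv(1)$.
Its cokernel $\shc$ has the underlying perverse sheaf
$R\Gamma_{G^{-1}(0)}(\QQ_{X\times\CC})[n+2]$.

\begin{lemma}\label{lem:C}
For any $P$ and $Q$ we have $\phi_t\shc\simeq\phi_t\M$. The support of this
module is contained in the critical locus of $P$.
\end{lemma}

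\begin{proof}
On $\{Q\neq0\}$ the function $G$ is a submersion with zero set $U$. Hence
$\M=j_*j^{-1}\shc$. Since $\{G=Q=0\}=I(f)\times\CC$, the cone of $\shc\to\M$
has the underlying complex $R\Gamma_{I(f)\times\CC}(\QQ_{X\times\CC})[n+3]$.
This is pulled back from $X$, so $\phi_t$ annihilates it. If $P(x)=0$ and
$dP(x)\neq0$, then near $(x,0)$ the hypersurface $G^{-1}(0)$ is smooth and
$t$ is a submersion on it. Thus $\phi_t\shc=0$ there.
\end{proof}

\begin{remark}
The lemma gives a version of the concentration in Theorem \ref{th:NT} with
no hypothesis. If the critical locus of $P$ has dimension $s$, the stalks of
the perverse sheaf $\phi_t\M$ vanish in degrees $<-s$. Hence $\Phi_i$ is the
identity of $H^i(F_0;\CC)$ for $i<n-1-s$, for every $Q$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:D}]
By Lemma \ref{lem:C}, $\phi_t\shc$ is supported at the origin, and
$H^{n-1}(F_0;\CC)_\lambda=\phi_{t,\lambda}\shc$ for $\lambda\neq1$. Set
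$\shp_k=\GR^W_{n+k}\shc$. The weight filtration of $\Psi$ is the monodromy
filtration of $N$ centered at $n$. So $\shp_k=0$ for $k<0$, and the
primitive decomposition gives
\begin{equation}\label{eq:prim}
\GR^W\Psi\simeq\bigoplus_{k\geq0}\bigoplus_{i=0}^k\shp_k(i),\qquad
\GR^W(\shv(1))\simeq\bigoplus_{k\geq1}\bigoplus_{i=1}^k\shp_k(i).
\end{equation}
The space $\phi_{t,\lambda}\shc$ is a successive extension of the spaces
$\phi_{t,\lambda}\shp_k$. As $\shp_k$ is pure of weight $n+k$, the weights of
$\phi_{t,\lambda}\shp_k$ are symmetric about $n-1+k$. Hence the left hand
side of \eqref{eq:defect} equals
\begin{equation}\label{eq:sum}
\sum_{k\geq1}k\dim\phi_{t,\lambda}\shp_k=\dim\psi_{t,\lambda}\shv,
\end{equation}
where the equality comes from \eqref{eq:prim}.

The support of $\shv$ lies in $\{G=dG=0\}$. This set meets $\{t=0\}$ at most
in the origin, so it has dimension $\leq1$. Its slice at a small $t\neq0$
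is $S_t$, because $F_0$ is smooth and thus $S_t\subset I(f)$. Such a slice
$X\times\{t\}$ is transversal to a Whitney stratification of $G^{-1}(0)$, so
restriction to it commutes with $\phi_G$. Therefore $\psi_t\shv$, with its
monodromy, is the space $V_t$ of \eqref{eq:V}. This proves
\eqref{eq:defect}.

If $e_\lambda=0$, then \eqref{eq:sum} gives
$H^{n-1}(F_0;\CC)_\lambda=\psi_{t,\lambda}\shp_0$. Its weight filtration is
the monodromy filtration centered at $n-1$. Conversely, for such a
filtration the left hand side of \eqref{eq:defect} is zero.
\end{proof}

\begin{remark}
The same argument covers the eigenvalue $1$ of the vanishing cohomology
$\phi_t\M=H^n(T,F_0)$. On $H^n(T,F_0;\CC)_1$ the weight filtration is the
monodromy filtration centered at $n$ if and only if $\phi_{t,1}\shv=0$.
\end{remark}

Following \cite{N-T}, we define the reduced Hodge spectrum of $f$ by the
multiplicities
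\begin{equation}
n_\alpha=\dim\GR_F^{\lfloor\alpha\rfloor}
H^{n-1}(F_0;\CC)_{\exp(2\pi\sqrt{-1}\alpha)}
\qquad(\alpha\in\QQ\setminus\ZZ).
\end{equation}

\begin{corollary}
In the situation of Theorem \ref{th:D} we have
\begin{equation}
\sum_\alpha\Bigl(\alpha-\frac n2\Bigr)n_\alpha
=\frac12\sum_{\lambda\neq1}e_\lambda .
\end{equation}
The symmetry $n_\alpha=n_{n-\alpha}$ holds for all $\alpha$ if and only if
$e_\lambda=0$ for all $\lambda\neq1$.
\end{corollary}

\begin{proof}
The Hodge numbers satisfy $h^{p,q}_\lambda=h^{q,p}_{\overline\lambda}$, and
the fractional parts of the $\alpha$ belonging to $\lambda$ and
$\overline\lambda$ add up to $1$. Hence
$\sum\alpha n_\alpha=\frac12\sum(p+q+1)h^{p,q}_\lambda$, and the formula
follows from \eqref{eq:defect}. So the symmetry forces all $e_\lambda$ to
vanish. Conversely, if they vanish, Theorem \ref{th:D} gives
$h^{p,q}_\lambda=h^{n-1-q,n-1-p}_\lambda=h^{n-1-p,n-1-q}_{\overline\lambda}$,
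which yields the symmetry.
\end{proof}

\begin{corollary}
Assume {\rm (T)} and that $\mu(Q+aP)$ is independent of $a\in\CC$, as is the
case for polynomial-like $f$. Then $e_\lambda=0$ for all $\lambda\neq1$.
\end{corollary}

\begin{proof}
We have $S_t\subset\{0\}$. By the constancy of $\mu$, the cohomology groups
of the Milnor fibers $\{Q+aP=w\}$ at the origin form a local system on a
punctured neighborhood of $\CC_a\times\{0\}$ in $\CC_a\times\CC_w$. Since
$\CC_a$ is simply connected, the monodromy along any loop is a power of the
Milnor monodromy. Now $\{P-tQ=w\}=\{Q+aP=aw\}$ for $a=-1/t$. So the monodromy
in $t$ is such a power, and it is unipotent on $V_t$.
\end{proof}

\begin{example}
Let $P$ and $Q$ be as in \eqref{eq:ex}, with $n\geq2$ and $m\geq3$. For
small $t\neq0$ we have $P-tQ=y_1^m+\cdots+y_n^m$ near the origin, where
$y_1=(x_1-t)^{1/m}x_1$ and $y_k=(1-kt)^{1/m}x_k$ for $k\geq2$. A turn of $t$
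multiplies $y_1$ by $\exp(2\pi\sqrt{-1}/m)$ and fixes the other $y_k$. The
vanishing cohomology of this Fermat polynomial has a basis indexed by the
$n$-tuples $(\lambda_1,\dots,\lambda_n)$ of $m$-th roots of unity different
from $1$. With suitable indexing, the Milnor monodromy acts by
$\lambda_1\cdots\lambda_n$ and the turn of $t$ by $\lambda_1^{-1}$. Counting
the tuples with product $1$, we obtain
\begin{equation}
e_\lambda=\frac{(m-1)^{n-1}+(-1)^n}{m}>0\qquad(\lambda^m=1,\ \lambda\neq1).
\end{equation}
Thus $f$ satisfies (T), but for each of these $\lambda$ the weight
filtration differs from the monodromy filtration centered at $n-1$, and the
reduced Hodge spectrum is not symmetric.
\end{example}

\end{document}
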